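# A short proof of the universal bound for multiserver queues via the age of one server

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong (2025) bounded the steady-state mean queue length of the $GI/GI/n$ queue by an explicit expression of order $1/(1-\rho)$, valid for all $n$ and all loads $\rho<1$. That proof combines the basic adjoint relationship, $n$ coupled leave-one-out queues, and a mixing argument from renewal theory. We give a proof that needs none of these. It treats the mean queue length as a function of the time since one server last completed a job, observes that this function is monotone, and counts level crossings. The resulting bound is slightly smaller, and two of the three original assumptions become unnecessary. The same function is also concave, which gives a universal bound under finite second moments alone.

## 1. Introduction

In the $GI/GI/n$ queue, $n$ identical servers process jobs in first-come, first-served (FCFS) order. Interarrival times are i.i.d. copies of $A$, and service times are i.i.d. copies of $S$. Put $\Lambda=1/\mathbb E[A]$, $\mu=1/\mathbb E[S]$ and $\rho=\Lambda/(n\mu)<1$, and let $\mathbb E_\pi[Q]$ be the steady-state mean number of waiting jobs. For one server, Kingman [7] proved
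$$
\mathbb E_\pi[Q]\le \frac{\rho^2\operatorname{Var}[\mu S]+\operatorname{Var}[\Lambda A]}{2(1-\rho)} .
$$

With several servers, one wants a bound of the same order whose constant does not depend on $n$. Li and Goldberg [8] found the first, with a constant above $10^{21}$. Hong [5] then obtained a small constant for light-tailed service times. Define
$$
R_s^{\max}=\sup_{t\ge0}\mathbb E[\mu S-t\mid \mu S\ge t],\qquad
R_a^{\min}=\inf_{t\ge0}\mathbb E[\Lambda A-t\mid \Lambda A\ge t],
$$
where $t$ ranges over values for which the conditioning event has positive probability. The main theorem of [5] states that $\mathbb E_\pi[Q]\le B$, where
$$
\begin{aligned}
B={}&\frac{\rho\operatorname{Var}[\Lambda A]+\operatorname{Var}[\mu S]+1-\rho}{2(1-\rho)}
+\min\Big(n,\frac1{1-\rho}\Big)\Big(R_s^{\max}-\tfrac12\mathbb E[(\mu S)^2]\Big)\\
&+\tfrac12\mathbb E[(\Lambda A)^2]-R_a^{\min}.
\end{aligned}\tag{1}
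$$
This paper gives an elementary proof of that theorem.

**Summary of contribution.**

- *A simpler proof.* The bound follows from three short lemmas and a few lines of algebra. One argument covers all $n$ and $\rho$.
- *Fewer assumptions.* We do not require $S$ to be non-lattice, and we assume nothing about the stability of auxiliary queues.
- *A second-moment bound.* One further observation gives a universal bound that allows heavy tails. For Poisson arrivals it reads $\mathbb E_\pi[Q]\le\rho\,\mathbb E[(\mu S)^2]/(1-\rho)$.

**Proof techniques.** Like [5] and [8], we pass to a modified queue whose servers never idle. We then study its mean length given the *age* of one server, meaning the time since that server's last completion. A larger age puts all of this server's completions further in the past, so it can only lengthen the queue. This monotonicity replaces the leave-one-out analysis of [5].

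**Paper organization.** Section 2 discusses earlier work, Section 3 defines the model, and Section 4 states the results. Section 5 explains the idea in a special case. Sections 6 and 7 prove the main theorem, and Section 8 extends the argument. The appendix proves two standard preliminary facts.

**General notation.** We write $z^+=\max(z,0)$, $m_a=\frac12\mathbb E[(\Lambda A)^2]$ and $m_s=\frac12\mathbb E[(\mu S)^2]$. For a nonnegative variable $V$ with finite positive mean, $V_e$ has the equilibrium distribution
$$
\mathbb P[V_e\ge t]=\mathbb E[(V-t)^+]/\mathbb E[V].
$$
Thus $\Lambda\mathbb E[A_e]=m_a$ and $\mu\mathbb E[S_e]=m_s$.

## 2. Related work

**Universal bounds.** Drift arguments such as those of [4] give bounds of order $1/(1-\rho)+n$. Li and Goldberg [8] removed the dependence on $n$, assuming that $S$ has $2+\epsilon$ moments. The closest work to ours is [5], to which we owe both the bound (1) and the idea of isolating one server's influence on the queue. The modified queue goes back to Borovkov [2]. The comparison with it that we use is due to Gamarnik and Goldberg [3].

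**Event averages and time averages.** Level-crossing identities are classical. So is the use of mean residual life to compare what arrivals see with time averages; see Marshall [10] and Niu [11]. Niu assumes that the observed process is monotone between arrivals, and Shioda and Nakano [12] also exploit convexity. Our Lemma 5 is a comparison of this kind. The new step is to apply it to the completions of *one* server. The queue length is not monotone between those completions, but its conditional mean is.

## 3. Problem setup

### 3.1. The $GI/GI/n$ queue

The interarrival and service sequences are independent. Both $A$ and $S$ have finite positive means and finite second moments. They may be lattice and may have an atom at zero. Let $Q(t)$ be the number of waiting jobs at time $t$.

As in [5], $\pi$ is the stationary distribution of this queue, which is positive Harris recurrent for $\rho<1$ [1, Section XII.2]. We use only the following consequence: from any initial state,
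$$
\frac1T\int_0^T\mathbb P[Q(t)>k]\,dt\longrightarrow \mathbb P_\pi[Q>k]\qquad\text{for every }k .\tag{2}
$$

### 3.2. The modified $GI/GI/n$ queue

Recall the stationary renewal process on $\mathbb R$ with gap distribution $V$ [6, Chapter 9]. Its law is shift invariant and its rate is $1/\mathbb E[V]$. The distance from a fixed time to the last point before it has the law of $V_e$. The gaps not covering that time are i.i.d. copies of $V$, independent of the endpoints of the covering gap.

Let $N_0,N_1,\dots,N_n$ be independent processes of this kind. The points of $N_0$ are *arrivals*, with gaps $A$. For $j\ge1$, the points of $N_j$ are *completions of server $j$*, with gaps $S$. Almost surely, no two of these processes share a point. Coincident points of a single process are handled one at a time, in order.

Define, following Loynes [9],
$$
M(t)=\sup_{u\ge0}\Big(N_0(t-u,t]-\sum_{j=1}^nN_j(t-u,t]\Big).\tag{3}
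$$
The process $M$ is stationary, and it is finite by the strong law of large numbers. An arrival changes it from $z$ to $z+1$, and a completion changes it from $z$ to $(z-1)^+$. It is therefore the queue length of a system in which a server that finds nobody waiting starts a virtual job. Set
$$q=\mathbb E[M(0)].$$

**Lemma 1** (Gamarnik and Goldberg [3]). $\mathbb E_\pi[Q]\le q$.

Appendix A gives a proof. It remains to bound $q$.

## 4. Main results

**Theorem 1.** *Consider the FCFS $GI/GI/n$ queue with $\rho<1$, $\mathbb E[A^2]<\infty$ and $R_s^{\max}<\infty$. With $B$ as in (1),*
$$
\mathbb E_\pi[Q]\le B-R_s^{\max}\le B .
$$

This contains Theorem 1 of [5], without its Assumptions 2 and 3. The hypothesis $R_s^{\max}<\infty$ implies $\mathbb E[S^2]<\infty$, because Lemma 5 below with $g(x)=x$ gives $m_s\le R_s^{\max}$.

**Theorem 2.** *Consider the FCFS $GI/GI/n$ queue with $\rho<1$, $\mathbb E[A^2]<\infty$ and $\mathbb E[S^2]<\infty$. Then*
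$$
\mathbb E_\pi[Q]\le\frac{\rho\operatorname{Var}[\mu S]+\frac12\mathbb E[(\Lambda A)^2]}{1-\rho}-R_a^{\min}.
$$

**Example (Poisson arrivals).** Here $m_a=R_a^{\min}=1$, and the two theorems give
$$
\mathbb E_\pi[Q]\le\frac{\rho}{1-\rho}\,\min\big(R_s^{\max},\ \mathbb E[(\mu S)^2]\big).
$$
If $S$ is new better than used in expectation (NBUE), then $R_s^{\max}=1$ and the bound is $\rho/(1-\rho)$. For lognormal service times, or Pareto service times with finite variance, $R_s^{\max}$ is infinite but the bound is finite.

**Comparison with [5] and [8].** Hong asks for a bound that depends only on low-order moments of $S$. Li and Goldberg ask whether their bounds must deteriorate as the number of finite moments of $S$ decreases to two. Theorem 2 provides such a bound and shows that, for the mean, no deterioration occurs.

## 5. An informal overview of the proof

Suppose that arrivals are Poisson and $S$ is NBUE. Let $f(x)$ be the mean of $M$ given that server 1 has age $x$. The age at a fixed time is distributed as $S_e$, so $q=\mathbb E[f(S_e)]$.

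Arrivals find a mean queue of $q$. Balancing up- and down-crossings then shows that a completion leaves behind a mean queue of $f(0)=\rho q$. It also shows that a fraction $\rho$ of completions remove a job, so $\mathbb E[f(S)]=f(0)+\rho$.

Now $f$ is nondecreasing, and NBUE means that $S_e$ is stochastically smaller than $S$. Hence
$$
q=\mathbb E[f(S_e)]\le\mathbb E[f(S)]=\rho q+\rho,
$$
which gives $q\le\rho/(1-\rho)$ for every $n$.

In general, replacing $S_e$ by $S$ costs a factor $R_s^{\max}$ on the increase of $f$, and a second comparison handles the arrivals. A lower bound on the slope of $f$ produces the minimum in (1).

## 6. Technical framework and supporting lemmas

### 6.1. Fixing the age of one process

To *give a process age $x\ge0$* is to replace its points in $(-\infty,0]$ by
$$
-x,\quad -x-V_1,\quad -x-V_1-V_2,\quad\dots
$$
Here the $V_\ell$ are i.i.d. with that process's gap distribution and independent of the other processes, which remain stationary. We use the same gaps for every $x$.

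Let $M_a(x)$ be the value of (3) at $t=0$ when $N_0$ is given age $x$. Let $M_s(x)$ be its value when $N_1$ is given age $x$. Put
$$
f_a(x)=\mathbb E[M_a(x)],\qquad f_s(x)=\mathbb E[M_s(x)].
$$
An independent equilibrium age restores the stationary process, so
$$
q=\mathbb E[f_a(A_e)]=\mathbb E[f_s(S_e)].\tag{4}
$$

**Lemma 2.** *The numbers $q$, $f_a(x)$ and $f_s(x)$ are finite.*

This is a routine random-walk estimate, given in Appendix B.

### 6.2. Level crossing

**Lemma 3.** *We have*
$$
\mathbb E[f_a(A)]=f_a(0)-1,\qquad
\mathbb E[f_s(S)]=f_s(0)+\rho,\qquad
f_s(0)=\rho\,(f_a(0)-1).
$$

*Proof.* Let $U=M_a(A)$ and $D=M_s(S)$, with $A$ and $S$ independent of everything else. A process of age $0$ is a process whose age is one full gap, with an extra point added at time $0$. Therefore
$$
f_a(0)=\mathbb E[U]+1,\qquad f_s(0)=\mathbb E[(D-1)^+]=\mathbb E[D]-\mathbb P[D>0].\tag{5}
$$

In the stationary system, list the points of $N_1$ in $(-\infty,0]$ backward as $-\tau_1\ge-\tau_2\ge\cdots$. The gaps preceding the $\ell$-th point are i.i.d. copies of $S$, independent of $\tau_\ell$. The other processes are stationary and independent of $N_1$. So the queue length found by this completion is independent of $\tau_\ell$ and distributed as $D$.

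Fix an integer $k\ge0$. The expected number of completions of server 1 in $(-1,0]$ that find $k+1$ jobs is then
$$
\sum_\ell\mathbb P[\tau_\ell<1]\,\mathbb P[D=k+1]=\mu\,\mathbb P[D=k+1].
$$
The same holds for every server. Likewise, the expected number of arrivals in $(-1,0]$ that find $k$ jobs is $\Lambda\mathbb P[U=k]$.

The number of jumps $k\to k+1$ minus the number of jumps $k+1\to k$ equals $\mathbf 1\{M(0)>k\}-\mathbf 1\{M(-1)>k\}$, which has mean zero. Hence
$$
\mathbb P[D=k+1]=\rho\,\mathbb P[U=k].\tag{6}
$$
Summing over $k$ gives $\mathbb P[D>0]=\rho$. Summing with weights $k$ gives $\mathbb E[(D-1)^+]=\rho\,\mathbb E[U]$. Together with (5), these are the three claims. $\square$

### 6.3. Monotonicity and comparison

Set $\delta=(1-n(1-\rho))^+$.

**Lemma 4.** *The functions*
$$
g_s(x)=f_s(x)-f_s(0)-\delta\mu x,\qquad g_a(x)=f_a(x)-f_a(0)+n\mu x
$$
*are nondecreasing and vanish at $0$.*

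*Proof.* Increasing the age of $N_1$ moves its points into the past, so no window $(-u,0]$ gains a completion. By (3), $M_s(x)$ is nondecreasing in $x$, and hence so is $f_s$.

Restricting the supremum in (3) to windows of length at least $u$ gives
$$
M(0)\ge M(-u)+N_0(-u,0]-\sum_{j=1}^nN_j(-u,0].\tag{7}
$$
Give $N_1$ age $x+u$. It then has no point in $(-u,0]$, and its age at time $-u$ is $x$. Since the other processes are stationary, $M(-u)$ has mean $f_s(x)$. Taking expectations in (7),
$$
f_s(x+u)-f_s(x)\ge\big(\Lambda-(n-1)\mu\big)u=\big(1-n(1-\rho)\big)\mu u .
$$
The left side is also nonnegative, so it is at least $\delta\mu u$.

Giving $N_0$ age $x+u$ instead, (7) yields $f_a(x+u)-f_a(x)\ge-n\mu u$. $\square$

**Lemma 5.** *For every nondecreasing $g:[0,\infty)\to[0,\infty)$,*
$$
\mathbb E[g(S_e)]\le R_s^{\max}\,\mathbb E[g(S)],\qquad
\mathbb E[g(A_e)]\ge R_a^{\min}\,\mathbb E[g(A)].
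$$

*Proof.* By the definitions,
$$
\mathbb P[S_e\ge t]=\mu\mathbb E[(S-t)^+]\le R_s^{\max}\,\mathbb P[S\ge t].
$$
Taking limits from the right gives the same inequality for open half-lines. Each level set $\{g>y\}$ is a half-line or empty, so integrating over $y\ge 0$ proves the first claim. The second follows in the same way from $\mathbb P[A_e\ge t]\ge R_a^{\min}\,\mathbb P[A\ge t]$. $\square$

## 7. Proof of the main theorem

**Step 1: the arrivals.** By (4) and Lemma 3,
$$
\mathbb E[g_a(A_e)]=q-f_a(0)+\frac{m_a}{\rho},\qquad \mathbb E[g_a(A)]=\frac1\rho-1 .
$$
Lemmas 4 and 5 therefore give $\rho f_a(0)\le\rho q+m_a-(1-\rho)R_a^{\min}$. Since $f_s(0)=\rho f_a(0)-\rho$,
$$
f_s(0)\le\rho q+m_a-\rho-(1-\rho)R_a^{\min}.\tag{8}
$$

**Step 2: one server.** Again by (4) and Lemma 3,
$$
\mathbb E[g_s(S_e)]=q-f_s(0)-\delta m_s,\qquad \mathbb E[g_s(S)]=\rho-\delta .
$$
Lemmas 4 and 5 give
$$
\begin{aligned}
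q-f_s(0)&\le\delta m_s+(\rho-\delta)R_s^{\max}\\
&=m_s+(1-\delta)(R_s^{\max}-m_s)-(1-\rho)R_s^{\max}.
\end{aligned}\tag{9}
$$

**Combining the steps.** Add (8) and (9), subtract $\rho q$, and divide by $1-\rho$. Because $1-\delta=\min(n(1-\rho),1)$,
$$
q\le\frac{m_a+m_s-\rho}{1-\rho}+\min\Big(n,\frac1{1-\rho}\Big)(R_s^{\max}-m_s)-R_a^{\min}-R_s^{\max}.
$$
Substituting $\operatorname{Var}[\Lambda A]=2m_a-1$ and $\operatorname{Var}[\mu S]=2m_s-1$ in (1) shows that the right side equals $B-R_s^{\max}$. Lemma 1 completes the proof of Theorem 1. $\blacksquare$

## 8. Generalizations

Nothing in this section is needed for Theorem 1.

### 8.1. Finite second moments

**Lemma 6.** *The function $f_s$ is concave.*

*Proof.* Fix $x,u\ge0$. Compare the two systems in which $N_1$ has ages $x+u$ and $x+2u$, all other randomness being shared. At time $-u$ the ages are $x$ and $x+u$. The queue lengths at that time are thus ordered, and their difference has mean $f_s(x+u)-f_s(x)$.

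During $(-u,0]$ both systems see the same events. The maps $z\mapsto z+1$ and $z\mapsto(z-1)^+$ preserve order and do not increase differences. Hence
$$
f_s(x+2u)-f_s(x+u)\le f_s(x+u)-f_s(x).
$$
A nondecreasing midpoint-concave function on $[0,\infty)$ is concave. $\square$

*Proof of Theorem 2.* Let $g=f_s-f_s(0)$ and $c=\mathbb E[S_e]=m_s/\mu$. The function $g$ is concave and nondecreasing, with $g(0)=0$. Using $\min(y,1)\ge y-y^2/4$, we get
$$
g(S)\ge g(c)\min\Big(\frac Sc,1\Big)\ge g(c)\Big(\frac Sc-\frac{S^2}{4c^2}\Big).
$$
Taking expectations and using Lemma 3 gives $\rho\ge g(c)/(2m_s)$. By (4) and Jensen's inequality,
$$
q-f_s(0)=\mathbb E[g(S_e)]\le g(c)\le2\rho m_s .
$$
The derivation of (8) did not involve $R_s^{\max}$. Adding (8) yields
$$
(1-\rho)q\le\rho(2m_s-1)+m_a-(1-\rho)R_a^{\min},
$$
and Lemma 1 finishes the proof. $\blacksquare$

### 8.2. Heterogeneous servers

Let server $j$ have its own service distribution $S_j$, with parameters $\mu_j$, $m_j$ and $R_j^{\max}<\infty$. Put $\mu_\Sigma=\sum_j\mu_j$, $w_j=\mu_j/\mu_\Sigma$ and $\rho=\Lambda/\mu_\Sigma<1$.

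**Proposition 1.** *The heterogeneous modified queue satisfies*
$$
q\le\frac{m_a+\sum_jw_jm_j-\rho}{1-\rho}+\sum_j\min\Big(1,\frac{w_j}{1-\rho}\Big)(R_j^{\max}-m_j)-R_a^{\min}.
$$

*Proof.* Define $f_j$ and $D_j$ by fixing the age of $N_j$. Lemma 2 holds with $\gamma w_j$ in place of $\gamma/n$ in its proof. Identity (6) becomes $\sum_jw_j\mathbb P[D_j=k+1]=\rho\,\mathbb P[U=k]$. So Step 1, with $\mu_\Sigma$ in place of $n\mu$, gives (8) with $\sum_jw_jf_j(0)$ on the left.

Lemma 4 holds for $f_j$ with slope $\delta_j\mu_j$, where $\delta_j=(1-(1-\rho)/w_j)^+$. Also $\mathbb E[f_j(S_j)]-f_j(0)=\mathbb P[D_j>0]\le1$. Step 2 then gives
$$
q-f_j(0)\le m_j+(1-\delta_j)(R_j^{\max}-m_j).
$$
Average these inequalities with weights $w_j$ and add (8). $\square$

**Remark.** This is the expression in Theorem 2 of [5], but we claim it only for the modified queue. The transfer to the original heterogeneous queue in [5, Lemma 9] asserts domination at every time under arbitrary routing, and such domination can fail.

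Take two initially idle servers with constant service times $7$ and $17$, and arrivals at times $6,11,16,\dots$, so that $\rho=119/120$. If the first job goes to the slow server, the third job waits until time $18$. In the modified queue, with virtual jobs started at time $0$, the first three jobs start at times $7$, $14$ and $17$. During $[17,18)$ the original queue is therefore the longer one. This example does not refute the steady-state bound, and it does not affect identical servers.

## 9. Conclusion

The universal bound of [5] follows from level crossing and the monotonicity of the mean queue length in one server's age. Concavity of the same function replaces the light-tail assumption by a second-moment assumption. We have not settled the conjecture, discussed in [8], that Kingman's constant is valid for every $n$: as $\rho\uparrow1$, the coefficient of $\operatorname{Var}[\mu S]$ in Theorem 2 is twice Kingman's.

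## Appendix A. Proof of Lemma 1

We use the coupling of [3], also used in [5]. Number the arrivals after time $0$ as $1,2,\dots$, and serve the modified queue in FCFS order. Job $k$ starts at a point $\hat b_k$ of some $N_j$. Its service time $S^k$ is the gap of $N_j$ that begins at that point.

Condition on $N_0$ and on each $N_j$, $j\ge1$, up to its first point after $0$. Reveal the remaining gaps in the order in which they begin. What has already been revealed determines which gap comes next and whether it serves a numbered job. Hence the $S^k$ are i.i.d. copies of $S$, independent of $N_0$.

Feed these arrivals and service times to an initially empty $GI/GI/n$ queue, and let $b_k$ be the start time of job $k$ there. We show by induction that $b_k\le\hat b_k$.

At time $\hat b_k$, job $k$ has arrived. In the modified queue one server is taking job $k$, so at most $n-1$ of the jobs $1,\dots,k-1$ are unfinished. By the induction hypothesis, these jobs finish no later in the original queue. They cannot occupy all $n$ servers there at time $\hat b_k$, so $b_k\le\hat b_k$.

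Every job waiting in the original queue is thus also waiting in the modified one, and $Q(t)\le M(t)$ for all $t\ge0$. By (2) and stationarity, $\mathbb P_\pi[Q>k]\le\mathbb P[M(0)>k]$. Summing over $k\ge0$ proves the lemma. $\square$

## Appendix B. Proof of Lemma 2

Choose $\gamma$ with $\Lambda<\gamma<n\mu$, and write the expression in (3) at $t=0$ as
$$
\big(N_0(-u,0]-\gamma u\big)+\sum_{j=1}^n\big(\gamma u/n-N_j(-u,0]\big).
$$
List the gaps of each process backward from its last point in $(-\infty,0]$.

If $N_0(-u,0]=k+1$, then $u\ge A_1+\dots+A_k$. So the first term is at most
$$
1+\sup_{k\ge0}\sum_{i\le k}(1-\gamma A_i).
$$
If $N_j$ has age $\alpha_j$ and $N_j(-u,0]=k$, then $u\le\alpha_j+S_1+\dots+S_k$. So the $j$-th summand is at most
$$
\gamma\alpha_j/n+\sup_{k\ge0}\sum_{i\le k}(\gamma S_i/n-1).
$$

By Kingman's inequality [7], the supremum of a random walk with i.i.d. steps of mean $-d<0$ and variance $\sigma^2<\infty$ has mean at most $\sigma^2/(2d)$. This applies to each supremum above. Each age $\alpha_j$ is either a constant or distributed as $S_e$, and so it is integrable as well. $\square$
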